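\documentclass[journal,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{array,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title{The Cube-Root Law for MDS Algebraic Geometry Codes over Nonsquare Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a genus $g\geq22$ and a rate $0<\rho<1$. We prove that a maximum distance separable (MDS) algebraic geometry code with this genus and rate over a field of nonsquare order $q$ has length at most $(1+o(1))q^{1/3}$. Trigonal curves attain this bound, including its leading constant, when $q$ is a cube. When $q$ is neither a square nor a cube, the exponent drops to at most $3/10+7/(10g)<1/3$. The same argument gives the sharp bound $(1+o(1))\sqrt q$ over square fields for every $g\geq4$. The construction works in every genus $g\geq2$ and every characteristic, and it gives length $(1+o(1))q^{1/e}$ whenever $q$ is an $e$-th power for a fixed prime $e$.
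\end{abstract}

\section{Introduction}
Reed--Solomon codes over $\F_q$ attain the Singleton bound at every length up to $q+1$. They are the genus-zero members of Goppa's family of algebraic geometry codes \cite[Ch.~2]{Stichtenoth}. A curve of positive genus may supply more evaluation points, but its codes need not attain that bound. How long they can be while still attaining it is a question that goes back to the work of Munuera \cite{Munuera}.

Let $X/\F_q$ be a smooth, projective, geometrically irreducible curve of genus $g$. Let $D$ be a sum of $n$ distinct rational points, and let $G$ be a rational divisor whose support avoids $D$. The code $C_{\mathcal L}(D,G)$ is the image of the whole Riemann--Roch space $\mathcal L(G)$ under evaluation at $D$. We call it an algebraic geometry code of genus $g$. It is maximum distance separable (MDS) if its dimension $k$ and minimum distance $d$ satisfy $d=n-k+1$.

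In genus one the maximum length is about $q/2$ \cite{HanRen}. For fixed $g\geq2$, Chen, Hu, and Ma proved $n\leq q/2+o(q)$ when $k$ and $n-k$ grow faster than $\log q$ \cite{CHM}. Duan and Han lowered this to
\begin{equation}
 n\leq20(g-1)\sqrt q
 \label{eq:DH}
\end{equation}
when $\min\{k,n-k\}$ exceeds a suitable multiple of $\log q$ \cite[Thm.~1.1]{DuanHan}. Both proofs use character sums on the Jacobian, and \eqref{eq:DH} is the order at which the Weil bound stops giving information about the evaluation set.

On the side of constructions, the counting argument of Chen \cite{Chen} applies over all fields but reaches only logarithmic length at a fixed rate. Hu and Ma obtained length $\sqrt q+O_g(q^{1/4})$ from hyperelliptic curves when $q$ is an odd square \cite{HuMa}. Thus \eqref{eq:DH} has the right order for odd squares. For nonsquare $q$, these results leave open the whole range between $\log q$ and $\sqrt q$. Nonsquare alphabets, curves that are not hyperelliptic, and the maximal length are all listed as open problems in \cite[Sec.~V]{HuMa}.

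We ask how the maximum length depends on the arithmetic of $q$. The answer is that a sufficiently long code forces $\F_q$ to have a subfield of index two or three, and that the size of this subfield is the asymptotic maximum length. Put
\begin{equation}
 \gamma_g=\frac{3g+7}{10g}.
 \label{eq:gamma}
\end{equation}
Then $\gamma_g<1/2$ for $g\geq4$, and $\gamma_g<1/3$ for $g\geq22$.

\begin{theorem}
\label{thm:upper}
Fix $g\geq4$ and $\varepsilon>0$. There is a constant $k_0=k_0(g,\varepsilon)$ such that every MDS algebraic geometry code of genus $g$ with parameters $[n,k]_q$ and $\min\{q,k,n-k\}\geq k_0$ satisfies the following bounds.
\begin{enumerate}
\item[(i)] $n\leq(1+\varepsilon)q^{1/2}$.
\item[(ii)] If $g\geq22$ and $q$ is not a square, then $n\leq(1+\varepsilon)q^{1/3}$.
\item[(iii)] If $q$ is neither a square nor a cube, then $n\leq q^{\gamma_g+\varepsilon}$.
\end{enumerate}
\end{theorem}

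The theorem places no condition on the characteristic, the curve, the divisor, or the evaluation points. The matching codes come from the next result, in which $P^{(s)}$ denotes the point obtained by raising the coordinates of $P$ to the power $s$.

\begin{theorem}
\label{thm:construction}
Let $X/\F_r$ have genus $g$, and put $q=r^e$. Suppose that $P,Q\in X(\F_q)$ are not conjugate over $\F_r$ and that
\begin{equation}
 \sum_{i=0}^{e-1}P^{(r^i)}\sim\sum_{i=0}^{e-1}Q^{(r^i)}.
 \label{eq:traces}
\end{equation}
Let $D$ be the sum of the $n$ points of $X(\F_r)$. For each $1\leq k\leq n$, some $\F_q$-rational divisor $G$ of degree $k+g-1$ makes $C_{\mathcal L}(D,G)$ an $[n,k,n-k+1]_q$ code.
\end{theorem}

Condition \eqref{eq:traces} holds when a degree-$e$ map $X\to\mathbb P^1$ over $\F_r$ has two rational fibers that are inert or totally ramified. The codes of \cite{HuMa} belong to the case $e=2$.

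Let $n_{g,\rho}(q)$ be the largest length of an MDS algebraic geometry code of genus $g$ over $\F_q$ with $k=\lfloor\rho n\rfloor$.

\begin{corollary}
\label{cor:law}
Fix $g\geq2$ and $0<\rho<1$. For each prime $e$ and all sufficiently large prime powers $r$,
\begin{equation}
 n_{g,\rho}(r^e)\geq r+1-2g\sqrt r.
 \label{eq:lower}
\end{equation}
If $g\geq22$ and $q\to\infty$ through nonsquare cubes, then
\[
 n_{g,\rho}(q)=(1+o(1))\,q^{1/3}.
\]
If $g\geq4$ and $q\to\infty$ through squares, then $n_{g,\rho}(q)=(1+o(1))\,q^{1/2}$.
\end{corollary}

Table~\ref{tab:comparison} compares these statements with earlier work. We do not claim that the exponent in Theorem~\ref{thm:upper}(iii) is optimal.

Several ingredients are borrowed. Lemma~\ref{lem:sumset} is a bilinear form of the character-sum argument in \cite{CHM,DuanHan}. Lemma~\ref{lem:auxiliary} adapts to Jacobians the main device in Lewko's proof of the Szemer\'edi--Trotter theorem over arbitrary fields \cite{Lewko}: interpolate with an extra slope variable, and convert many incidences into contact of high order. Related uses of Stepanov's method for multiplicative subgroups appear in \cite{CZ,SV12}. Those arguments are most effective when the characteristic exceeds the degrees involved. Here the characteristic may be small, and we use the order sequences of St\"ohr and Voloch \cite{SV} to turn the failure of such an argument into an algebraic relation between a point and a Frobenius conjugate. Producing two such relations and comparing them is what reaches the exponent $1/3$. Theorem~\ref{thm:construction} is an application of Drinfeld's vanishing lemma \cite{Drinfeld,Mumford78}.

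Section~\ref{sec:prelim} gives upper and lower bounds for sumsets in the Jacobian. Section~\ref{sec:relations} constructs the Frobenius relations and extracts the subfield. Section~\ref{sec:proofs} proves the three main statements and gives an example. Section~\ref{sec:future} lists what remains open.

\begin{table*}[t]
\caption{Length of MDS algebraic geometry codes of fixed genus $g\geq2$ and fixed rate.}
\label{tab:comparison}
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Result & Fields and genus & Length\\
\midrule
Hu and Ma \cite{HuMa} & Odd squares & Construction with $n=\sqrt q+O_g(q^{1/4})$\\
Chen, Hu, and Ma \cite{CHM} & All $q$ & $n\leq q/2+o(q)$\\
Duan and Han \cite{DuanHan} & All $q$ & $n\leq20(g-1)\sqrt q$\\
Corollary~\ref{cor:law} & $q=r^e$, $e$ a fixed prime & Construction with $n=q^{1/e}+O_g(q^{1/(2e)})$\\
Theorem~\ref{thm:upper}(i) & All $q$; $g\geq4$ & $n\leq(1+o(1))q^{1/2}$, sharp for squares\\
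Theorem~\ref{thm:upper}(ii) & Nonsquares; $g\geq22$ & $n\leq(1+o(1))q^{1/3}$, sharp for cubes\\
Theorem~\ref{thm:upper}(iii) & Neither squares nor cubes; $g\geq4$ & $n\leq q^{3/10+7/(10g)+o(1)}$\\
\bottomrule
\end{tabularx}
\end{table*}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Conjugates and Conventions}
Let $p$ be the characteristic. Geometric objects are taken over $\overline\F_p$. A \emph{power of $p$} may have any integer exponent. For such a power $s$, the automorphism $x\mapsto x^s$ of $\overline\F_p$ carries $X$ to a curve $X^{(s)}$ and a point $Q$ to a point $Q^{(s)}$. It acts in the same way on all other objects, and we call this \emph{conjugation by $s$}. For $s\geq1$, the map $Q\mapsto Q^{(s)}$ is the Frobenius morphism, of degree $s$. We have $X^{(q)}=X$, and $Q^{(q)}=Q$ for $Q\in X(\F_q)$.

Fix $P_0\in X(\F_q)$ and embed $X$ in its Jacobian $J$ by $Q\mapsto[Q-P_0]$. Conjugation is a group isomorphism from the points of $J$ to those of $J^{(s)}$. A theta divisor $\Theta$ satisfies $h^0(J,d\Theta)=d^g$ for $d\geq1$, and it has degree $g$ on every translate of $\pm X$.

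We prove Theorem~\ref{thm:upper} by considering a sequence of counterexamples with $q\to\infty$. The genus $g\geq2$ is fixed, while $p$, $X$, and all other data vary. The symbols $O$ and $o$ and the word \emph{bounded} refer to this sequence. We pass to subsequences freely, so a positive integer quantity is either bounded or tends to infinity. A subset $U'\subseteq U$ is \emph{large} if $|U'|=|U|^{1-o(1)}$. The letters $c$ and $C$ denote positive constants that depend only on $g$.

\subsection{Sumsets of Evaluation Points}
\begin{definition}
For a finite set $U\subset X$, let $M_m(U)$ be the largest size of a sumset $U_1+\cdots+U_j\subset J$, where $j\leq m$ and the $U_i$ are pairwise disjoint nonempty subsets of $U$.
\end{definition}

The MDS property enters the upper bounds only through the following lemma.

\begin{lemma}
\label{lem:sumset}
Let $C_{\mathcal L}(D,G)$ be MDS, with $g<k<n-g$ and $q$ large. Let $U,V$ be disjoint nonempty sets of at most $n/4$ evaluation points each. If $2m\leq\min\{k,n-k\}$, then
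\[
 M_m(U)\,M_m(V)\leq Cq^{g+1}.
\]
\end{lemma}

\begin{proof}
The dual code is an MDS algebraic geometry code on the same points \cite[Prop.~2.2.10]{Stichtenoth}, so assume $k\leq n/2$. Let $K_X$ be a canonical divisor. We have
\begin{align*}
 k&=\ell(G)-\ell(G-D),\\
 n-k&=\ell(K_X-G+D)-\ell(K_X-G).
\end{align*}
A special divisor has $\ell\leq g$, so $G$ and $K_X-G+D$ are nonspecial. Hence $\ell(G-D)=0$ and $\deg G=k+g-1$. The MDS property now gives $\ell(G-E)=0$ for every sum $E$ of $k$ distinct evaluation points.

Let $A$ and $B$ be sumsets attaining $M_m(U)$ and $M_m(V)$, with $j$ and $j'$ summands. Choose a sum $E_0$ of $k-j-j'$ distinct evaluation points outside $U\cup V$. Translate all divisor classes to degree zero using $P_0$. Then the equation
\[
 a+b+[H]=[G-E_0]
\]
has no solution with $a\in A$, $b\in B$, and $H$ an effective rational divisor of degree $g-1$.

For a character $\chi$ of $J(\F_q)$, put $W(\chi)=\sum_H\chi([H])$. The Weil bound gives $W(1)\geq cq^{g-1}$ and $|J(\F_q)|\leq Cq^g$. For $\chi\ne1$, the sum $W(\chi)$ is a coefficient of an $L$-polynomial with $2g-2$ reciprocal roots of modulus $\sqrt q$. Thus $|W(\chi)|\leq Cq^{(g-1)/2}$; see also \cite[Sec.~3]{DuanHan}. Count the solutions by orthogonality, and apply Cauchy--Schwarz and Parseval to the nontrivial characters. This gives
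\[
 W(1)|A||B|\leq Cq^{(g-1)/2}\,|J(\F_q)|\sqrt{|A||B|},
\]
and the lemma follows.
\end{proof}

\subsection{Curves in Products of Conjugates}
Let $X_i=X^{(s_i)}$ for $0\leq i\leq l$, where $l\in\{1,2\}$, and let $J_i$ and $\Theta_i$ be the corresponding conjugates of $J$ and $\Theta$. Write $\widehat Q=(Q^{(s_i)})_i$. For a curve $Z\subset\prod X_i$, let $\gen Z\subseteq\prod J_i$ be the abelian subvariety generated by differences of points lying on the same irreducible component of $Z$.

A set whose conjugates lie on a curve of small degree has a sumset controlled by $\dim\gen Z$.

\begin{lemma}
\label{lem:interpolation}
Let $Z$ be the union of one or two irreducible curves $\Gamma_j\subset\prod X_i$. Suppose that each maps onto every factor with degree at most $b$, and onto $X_0$ with degree at most $b_0\leq b$. Let $U_j\subset X$ be disjoint sets of $y$ points each, with $\widehat U_j\subset\Gamma_j$ and $b=o(y)$. Put $\nu=\dim\gen Z$. For $m\geq6g$,
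\[
 M_m\Bigl(\bigcup_jU_j\Bigr)\geq c\,(y/b_0)^g\,(y/b)^{\nu-g}.
\]
\end{lemma}

\begin{proof}
Repeatedly adding an irreducible curve to itself raises the dimension until the sum is a translate of the abelian subvariety that it generates. So addition maps $\prod_j\Gamma_j^\nu$ onto a translate $Y$ of $\gen Z$. Choose $\nu$ disjoint subsets of size $\lfloor y/\nu\rfloor$ in each $U_j$, and let $\Sigma$ be the sum of all these subsets. Its conjugate image $\widehat\Sigma$ lies in $Y$.

Put $d_0=\lfloor cy/b_0\rfloor$ and $d=\lfloor cy/b\rfloor$, and let
\[
 H=d_0\Theta_0+d(\Theta_1+\cdots+\Theta_l).
\]
For small $c$, the degree of $H$ on each translate of each $\Gamma_j$ is less than $\lfloor y/\nu\rfloor$. Suppose that a section of $H|_Y$ vanishes on $\widehat\Sigma$. Its pullback to the product of the normalized curves vanishes on a grid with more points on each side than its degree in that variable. Taking one variable at a time shows that the section is zero. Therefore
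\[
 |\Sigma|\geq h^0(Y,H)=(H^\nu\cdot Y)/\nu!.
\]
All terms in the expansion of $H^\nu\cdot Y$ are nonnegative. Since $Y$ maps onto $J_0$, the number $\Theta_0^g\cdot(\Theta_1+\cdots+\Theta_l)^{\nu-g}\cdot Y$ is a positive integer. Its term gives the bound.
\end{proof}

Call a reduced curve in $\prod X_i$ \emph{separable} if each of its components maps finitely and separably onto every factor. Images in subproducts of separable curves are separable. So are the components of a fiber product of separable curves over a common factor. For a separable curve $Z\subset X_0\times X_1$, let $h(Z)$ be the larger of its two degrees over the factors.

\begin{lemma}
\label{lem:dimension}
\begin{enumerate}
\item[(a)] Every separable curve $Z\subset X_0\times X_1$ satisfies
\[
 \dim\gen Z\geq2g-1-\frac{g-1}{h(Z)}.
\]
\item[(b)] Let $Z\subset X_0\times X_1\times X_2$ be irreducible and separable. If each of its three images $Z_{ij}\subset X_i\times X_j$ has $h(Z_{ij})\geq6g$, then $\dim\gen Z\geq3g-6$.
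\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the product of the Jacobians of the normalized components of $Z$, and let $\pi_i$ be the projections of the normalization. Then $\gen Z$ is the image of $(\pi_{i*})_i:\mathcal J\to\prod J_i$. The elements
\[
 \epsilon_i=\pi_i^*\pi_{i*}/\deg\pi_i\in\operatorname{End}(\mathcal J)\otimes\mathbb Q
\]
are idempotents, symmetric for the Rosati involution $\dagger$, and of trace $2g$ on the Tate module. Symmetric elements have real eigenvalues, and elements $x^\dagger x$ have nonnegative eigenvalues \cite[Sec.~21]{MumfordAV}.

Fix $i\ne j$. Let $a,b$ be the degrees of $Z_{ij}$ over the factors, where $Z_{01}=Z$ in case (a). Let $\phi:J_i\to J_j$ be the homomorphism that it induces. The K\"unneth decomposition of its class gives Weil's formula $\tr(\phi^\dagger\phi)=2ab-Z_{ij}^2$. Hence
\[
 \tr(\epsilon_i\epsilon_j)=\tr(\phi^\dagger\phi)/(ab)=2-Z_{ij}^2/(ab).
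\]
Let $\Gamma$ be a component of $Z_{ij}$, with degrees $a',b'$. Adjunction and the Hurwitz formula give
\begin{align*}
 \Gamma^2+(2g-2)(a'+b')&=2p_a(\Gamma)-2\\
 &\geq(2g-2)\max\{a',b'\}.
\end{align*}
Distinct components intersect nonnegatively, so $Z_{ij}^2\geq-(2g-2)\min\{a,b\}$. Thus
\begin{equation}
 \tr(\epsilon_i\epsilon_j)\leq2+(2g-2)/h(Z_{ij}).
 \label{eq:angle}
\end{equation}

In case (a), duality shows that $\pi_0^*J_0\cap\pi_1^*J_1$ has dimension $2g-\dim\gen Z$. The element $\epsilon_0\epsilon_1\epsilon_0$ is the identity on this intersection and has nonnegative eigenvalues. So $2(2g-\dim\gen Z)\leq\tr(\epsilon_0\epsilon_1)$, and \eqref{eq:angle} applies.

In case (b), the symmetric element $\epsilon=\epsilon_0+\epsilon_1+\epsilon_2$ factors through $\gen Z$. It therefore has at most $2\dim\gen Z$ nonzero eigenvalues $x$. Summing $(x-1)^2\geq0$ over them gives
\begin{align*}
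 2\dim\gen Z&\geq2\tr\epsilon-\tr\epsilon^2\\
 &=6g-\sum_{i\ne j}\tr(\epsilon_i\epsilon_j)>6g-14.\qedhere
\end{align*}
\end{proof}

\section{Frobenius Relations and the Subfield}
\label{sec:relations}
This section shows that a set of more than $q^{\gamma_g+\varepsilon}$ rational points with small sumsets has a large subset parametrized by a subfield of index two or three. We first describe the relations that detect the subfield. We then construct them from an auxiliary section.

\subsection{Relations between Conjugate Points}
\begin{definition}
A \emph{relation of shift $s$} on a set $U\subset X$ is an irreducible separable curve $\Gamma\subset X\times X^{(s)}$ that contains $(Q,Q^{(s)})$ for every $Q\in U$. It has \emph{type} $(b,a)$ if its degrees over $X$ and $X^{(s)}$ are $b$ and $a$. It is \emph{bounded} if both degrees are bounded.
\end{definition}

Fix a basis $\kappa_1,\ldots,\kappa_g$ of the holomorphic differentials on $X$. The vector $(\kappa_i(Q))_i$ is defined up to a nonzero scalar.

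\begin{lemma}
\label{lem:extract}
Let $u$ and $t$ be powers of $p$. Let $\eta_1,\ldots,\eta_g$ be sections, not all zero, of a line bundle of degree at most $B$ on $X^{(t)}$. Suppose that $|U|\geq2(B+2g)$ and
\begin{equation}
 \sum_i\kappa_i(Q)^u\,\eta_i(Q^{(t)})=0\qquad(Q\in U).
 \label{eq:bilinear}
\end{equation}
Then a subset of at least $|U|/(4g)$ points carries a relation of some shift $s$ and type $(b,a)$, with
\[
 a\leq2g-2,\quad b\leq B,\quad s\geq\frac{t}{(2g-2)u},\quad sb\leq\frac{tB}{u}.
\]
\end{lemma}

\begin{proof}
Put $t_1=t/u$, and take $u$-th roots in \eqref{eq:bilinear}. The points $(Q,Q^{(t_1)})$ lie on the divisor of the nonzero section $\sum_i\kappa_i\boxtimes\eta_i^{(1/u)}$ on $X\times X^{(t_1)}$. This divisor contains at most $B+2g-2$ fibers of the two projections, and each fiber contains at most one of the points. It has at most $2g-2$ other components. So some component $\Gamma$ contains at least $|U|/(4g)$ of the points. Its degree is at most $B$ over $X$ and at most $2g-2$ over $X^{(t_1)}$.

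Let $i$ and $i'$ be the inseparable degrees of these two projections. On the normalization of $\Gamma$, the projections are separable maps to $X^{(1/i)}$ and $X^{(t_1/i')}$ followed by Frobenius. The image of this pair of separable maps contains the points $(Q^{(1/i)},Q^{(t_1/i')})$. Its conjugate by $i$ is a relation of shift $s=t_1i/i'$ with $b\leq B/i$ and $a\leq2g-2$. Since $1\leq i'\leq2g-2$, the inequalities follow.
\end{proof}

When $q=r^e$, the product
\[
 Y_r=X\times X^{(r)}\times\cdots\times X^{(r^{e-1})}
\]
is the Weil restriction of $X$ to $\F_r$. Its Frobenius map $\varphi$ conjugates by $r$ and permutes the factors cyclically. The fixed points are the points $\widehat Q$ with $Q\in X(\F_q)$.

\begin{definition}
A \emph{subfield curve of index $e$} is an irreducible separable $\varphi$-stable curve in $Y_r$, where $q=r^e$, whose degrees over all factors are bounded.
\end{definition}

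Such a curve is defined over $\F_r$ and has bounded arithmetic genus. By the Weil bound, it contains
\begin{equation}
 r+O(\sqrt r)
 \label{eq:weil}
\end{equation}
of the points $\widehat Q$ with $Q\in X(\F_q)$.

\begin{lemma}
\label{lem:subfield}
Let $U\subseteq X(\F_q)$ satisfy $|U|/q^{1/4}\to\infty$. Suppose that $U$ carries a bounded relation $\Gamma$ whose shift satisfies $1<s<q$. Then a subfield curve of index two or three contains $\widehat Q$ for a positive proportion of the points $Q\in U$.
\end{lemma}

\begin{proof}
For $j\leq3$, the points $(Q,Q^{(s)},\ldots,Q^{(s^j)})$ lie on the fiber product of $\Gamma,\Gamma^{(s)},\ldots,\Gamma^{(s^{j-1})}$. This curve has boundedly many components, all separable and of bounded degree. Hence a positive proportion of $U$ carries a bounded relation of shift $s^j$.

Two of the four numbers $j\log_qs$, for $0\leq j\leq3$, are within $1/4$ of each other modulo one. So $s^j=tq^v$ for some $j\in\{1,2,3\}$ and $v\in\mathbb Z$, with $q^{-1/4}\leq t\leq q^{1/4}$. On rational points, a relation of shift $s^j$ is also a relation of shift $t$. If $t\ne1$, the curve of all pairs $(Q,Q^{(t)})$ is not separable. It therefore differs from our relation and meets it in $O(q^{1/4})$ points. This contradicts the size of $U$, so $s^j=q^v$.

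Since $1<s<q$, we have $j\in\{2,3\}$ and $0<v<j$. Thus $q=r^e$ with $e=j$, and either $s$ or $s^2$ equals $r$ times a power of $q$. A positive proportion of $U$ consequently carries a bounded relation of shift $r$. A further fiber product gives an irreducible separable curve in $Y_r$, of bounded degree, that contains a positive proportion of $\widehat U$. This curve and its image under $\varphi$ have bounded degree and unboundedly many common points. They are therefore equal.
\end{proof}

\subsection{An Auxiliary Section}
In this subsection $t$ is a power of $p$, and a prime on $X$, $J$, $\Theta$, or one of their given points denotes conjugation by $t$. The letter $P'$ denotes a variable point of $X'$, independent of $P$.

\begin{lemma}
\label{lem:auxiliary}
Let $A\subset J$ and $U\subset X$ be finite nonempty sets with $|A+U|\leq K|A|$, and put $T=\lfloor|U|/(4K)\rfloor$. Let $d\geq1$, $d'\geq0$, and $\lambda\geq g$ be integers with $\lambda\leq T/2$, $gd'<T$, and
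\begin{multline}
 d^g\max\{1,d'\}^g(\lambda+1-g)\\
 >|A|(gd+\lambda+1)(gd'+1).
 \label{eq:count}
\end{multline}
Then there are a power $u$ of $p$ with $1\leq u\leq Cd$, line bundles $\mathcal M$ on $X$ and $\mathcal M'$ on $X'$ of degrees $gd+\lambda$ and $gd'$, and sections $\omega_1,\ldots,\omega_g$ of $\mathcal M\boxtimes\mathcal M'$, not all zero, such that
\begin{equation}
 \ord_{P=Q}\sum_i\kappa_i(Q)^u\,\omega_i(P,Q')\geq\frac{uT}{4g-4}
 \label{eq:contact}
\end{equation}
for at least half of the points $Q\in U$. If $d'=0$, then $\mathcal M'$ is trivial.
\end{lemma}

\begin{proof}
\emph{Step 1: interpolation.}
Consider sections $F$ of
\[
 \mathcal O(d\Theta)\boxtimes\mathcal O(d'\Theta')\boxtimes\mathcal O(\lambda P_0)
\]
on $J\times J'\times X$. For $a\in A$, put
\[
 F_a(\xi,P,P')=F(a+P+\xi,\ a'+P',\ P),
\]
where $\xi\in J$. On the surface $\{\xi=0\}=X\times X'$, this is a section of an external product of bundles of degrees $gd+\lambda$ and $gd'$. By \eqref{eq:count}, we can choose $F\ne0$ so that every $F_a$ vanishes on this surface. Let $\mu(a)\geq1$ be the order of $F_a$ along the surface, with $\mu(a)=\infty$ if $F_a=0$.

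\emph{Step 2: at least half of the orders are finite.}
Fix the first and third arguments of $F$ so that the resulting section $\theta$ of $\mathcal O(d'\Theta')$ is nonzero. If $\mu(a)=\infty$, then $\theta$ vanishes on $a'+X'$. Suppose that this happens for more than half of the elements $a\in A$. Form the bipartite graph that joins each such $a$ to $a+Q$ for every $Q\in U$. It has more than $|A||U|/2$ edges and at most $2K|A|$ vertices. So it has a nonempty subgraph of minimum degree at least $T>gd'$.

Suppose that $\theta$ vanishes on $a'+V$ for every left vertex $a$ of this subgraph, where $V\subseteq J'$. For a right vertex $b$ and $v\in V$, the section $P'\mapsto\theta(b'-P'+v)$ has degree $gd'$ and more than $gd'$ zeros. So $\theta$ vanishes on $b'-X'+V$. The same argument from right to left shows that $\theta$ vanishes on $a'+X'-X'+V$ for every left vertex $a$. Starting with $V=X'$ and iterating gives $\theta=0$, a contradiction.

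\emph{Step 3: choice of $a$.}
Let $A_0$ be the set on which $\mu$ is finite. Then $|A_0+U|\leq2K|A_0|$. For each $b\in A_0+U$, list the pairs $(a,Q)\in A_0\times U$ with $a+Q=b$ in decreasing order of $\mu(a)$. Discard the first $T$ pairs in each list. At most $|A_0||U|/2$ pairs are discarded in total. Hence some $a\in A_0$ occurs in at least $|U|/2$ of the remaining pairs. Fix this $a$, and put $\mu=\mu(a)$.

Let $(a,Q)$ be a remaining pair, and put $b=a+Q$. There are then distinct points $Q_1,\ldots,Q_T\in U$ such that $a_j=b-Q_j$ lies in $A_0$ and $\mu(a_j)\geq\mu$.

\emph{Step 4: contact at $b$.}
Choose formal coordinates $\xi_1,\ldots,\xi_g$ at $0\in J$ whose differentials correspond to $\kappa_1,\ldots,\kappa_g$. Trivialize $\mathcal O(d\Theta)$ near $b$ and $\mathcal O(d'\Theta')$ at $b'$. For $(R,P)$ in the formal neighborhood of the diagonal of $X\times X$, expand
\begin{equation}
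 F(b+\xi+P-R,\ b',\ P)=\sum_\alpha f_\alpha(R,P)\,\xi^\alpha.
 \label{eq:expansion}
\end{equation}
Each $f_\alpha$ is a section, on that neighborhood, of the pullback of $\mathcal O(\lambda P_0)$ from the second factor.

The left side of \eqref{eq:expansion} equals $F_{a_j}(\xi+Q_j-R,P,Q_j')$. If $z$ is a local parameter for $R$ at $Q_j$, it therefore lies in the ideal $(\xi_1,\ldots,\xi_g,z)^\mu$. Consequently, when $|\alpha|=\mu-u$ with $u\geq1$, the coefficient $f_\alpha$ vanishes to order at least $u$ along each curve $R=Q_j$. The same is true along $R=Q$.

Suppose that such an $f_\alpha$ has finite order $v$ along the diagonal. Its leading coefficient is a nonzero global section of $\mathcal O(\lambda P_0+vK_X)$. This section vanishes to order at least $u$ at each $Q_j$. Thus $uT\leq\lambda+v(2g-2)$, and $\lambda\leq T/2$ gives
\[
 v\geq uT/(4g-4).
\]
Now let $z$ and $w$ be the same local parameter at $Q$, applied to $R$ and $P$ respectively. Then $f_\alpha$ is divisible by $z^u(w-z)^v$. It follows that the coefficient of $\xi^\alpha z^u$ in \eqref{eq:expansion} vanishes at $P=Q$ to order at least $uT/(4g-4)$. This is also true when $f_\alpha=0$.

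\emph{Step 5: the initial form.}
Let $\Phi(P,P';\xi)$ be the part of $F_a$ of degree $\mu$ in $\xi$. The surface $\xi=0$ has trivial conormal bundle. So the coefficients of $\Phi$ are global sections of a bundle $\mathcal M\boxtimes\mathcal M'$ with the stated degrees. A divisor numerically equivalent to $d\Theta$ has multiplicity at most $Cd$ at any point, so $\mu\leq Cd$.

Let $u$ be the largest power of $p$ for which $\Phi=\Psi(\xi_1^u,\ldots,\xi_g^u)$ with $\Psi$ a polynomial. Then $u\leq\mu$, and some partial derivative $\partial_i\Psi$ is nonzero. Choose a monomial $\xi^\alpha$ that occurs in some $(\partial_i\Psi)(\xi_1^u,\ldots,\xi_g^u)$. For each $i$, let $\omega_i$ be its coefficient in that expression. We have $|\alpha|=\mu-u$, and these choices do not depend on $Q$.

The left side of \eqref{eq:expansion} also equals $F_a(\xi+Q-R,P,Q')$. Up to a unit, its part of degree $\mu$ in $(\xi,z)$ is
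\[
 \Phi\bigl(P,Q';\ \xi-z\kappa(Q)\bigr).
\]
Since $(\xi_i-z\kappa_i(Q))^u=\xi_i^u-z^u\kappa_i(Q)^u$, the coefficient of $\xi^\alpha z^u$ here is $-\sum_i\kappa_i(Q)^u\omega_i(P,Q')$. Step 4 now gives \eqref{eq:contact}.
\end{proof}

\subsection{Two Ways to Obtain a Relation}
We apply Lemma~\ref{lem:auxiliary} with two choices of degrees. The first produces a relation whose shift is close to the size of the set. The second allows us to prescribe a range for the shift.

\begin{proposition}
\label{prop:relations}
Fix $0\leq\delta<1$. Let $U\subset X$ have $N$ points, where $N\to\infty$. Suppose that $m\to\infty$, $m=N^{o(1)}$, and
\begin{equation}
 M_m(U)\leq N^{g+(g-1)\delta+o(1)}.
 \label{eq:small}
\end{equation}
In each of the following cases, a large subset of $U$ carries a relation of type $(b,a)$, with $a\leq2g-2$ and $b\leq N^{\delta+o(1)}$, whose shift $s$ satisfies the stated conditions.
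\begin{enumerate}
\item[(a)] $s\geq N^{1-o(1)}$ and $sb\leq N^{1+\delta+o(1)}$.
\item[(b)] $t/y\leq s\leq tN^{\delta+o(1)}$, for any prescribed power $t$ of $p$ and any prescribed $y\geq N^{1-o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose disjoint subsets $U_1,\ldots,U_m$ of size $\lfloor N/m\rfloor$. Put $A_0=\{0\}$ and $A_i=A_{i-1}+U_i$. For some $i$,
\[
 |A_{i-1}+U_i|\leq K|A_{i-1}|,\qquad K=M_m(U)^{1/m}=N^{o(1)}.
\]
We apply Lemma~\ref{lem:auxiliary} to $A=A_{i-1}$ and $U_i$. Here $T=N^{1-o(1)}$, and $|A|$ obeys the bound in \eqref{eq:small}.

For (b), take $d=\lambda=\lfloor c\min\{T,y\}\rfloor$ and
\[
 d'=\bigl\lceil C(|A|/d^g)^{1/(g-1)}\bigr\rceil\leq N^{\delta+o(1)}.
\]
With $c$ small and $C$ large, the hypotheses of the lemma hold, and also
\[
 gd+\lambda<T/(4g-4),\qquad(2g-2)u\leq y.
\]
The section in \eqref{eq:contact} then vanishes to an order exceeding its degree, so it is identically zero in $P$. Fix $P_1$ such that the sections $\eta_i=\omega_i(P_1,\cdot)$ are not all zero. They satisfy \eqref{eq:bilinear} on half of $U_i$, with $B=gd'$. Lemma~\ref{lem:extract} proves (b).

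For (a), take $d'=0$, $\lambda=\lfloor T/2\rfloor$, and
\[
 d=\bigl\lceil\max\{T,\ C(|A|/T)^{1/(g-1)}\}\bigr\rceil.
\]
We obtain a nonzero vector $\omega$ of $g$ sections of a bundle $\mathcal M$ on $X$, of degree $\Delta\leq N^{1+\delta+o(1)}$. Put $\tau=uT/(4g-4)$, and let $\ell_Q$ be the linear form with coefficients $\kappa_i(Q)^u$. Then $\ord_Q\ell_Q(\omega)\geq\tau$ for half of the points of $U_i$. For a nonzero constant vector $v$, the equation $\ell_Q(v)=0$ has at most $2g-2$ solutions $Q$. So $\ell_Q(\omega)\ne0$ for one of our points, and hence $\tau\leq\Delta$.

Let $\mathcal K$ be the function field of $X$ over $\overline\F_p$. Regard $\omega$ as an element of $\mathcal K^g$, and let $D^{(i)}$ be the Hasse derivatives with respect to a separating variable. Put
\[
 V_j=\operatorname{span}_{\mathcal K}\{D^{(i)}\omega:0\leq i\leq j\}.
\]
Let $j_0=\lceil\tau/2^{g+1}\rceil$. Two consecutive spaces among $V_{j_0},V_{2j_0},\ldots,V_{2^gj_0}$ have the same dimension. Thus $V_j=V_{2j}$ for some $j$ with $\tau/2^{g+1}\leq j\leq\tau/2$.

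By the Leibniz rule, $V_j$ is stable under $D^{(i)}$ for $i\leq j$. Take its reduced echelon basis. For $1\leq i\leq j$, applying $D^{(i)}$ to a basis vector gives an element of $V_j$ whose pivot entries vanish, and hence gives zero. All entries of this basis are therefore $t$-th powers in $\mathcal K$, where $t$ is the least power of $p$ exceeding $j$. In particular, $t\geq cuT$.

Let $j_1<\cdots<j_v\leq j$ be the indices at which the spaces $V_i$ grow, starting with $j_1=0$. Consider
\[
 \Omega=D^{(j_1)}\omega\wedge\cdots\wedge D^{(j_v)}\omega.
\]
A change of parameter or trivialization alters each factor by the usual multiplier and by derivatives of lower order. The latter lie in the span of the preceding factors. As in \cite[Sec.~1]{SV}, it follows that $\Omega$ is a nonzero vector of global sections of
\[
 \mathcal M^{\otimes v}\otimes\mathcal O\bigl((j_1+\cdots+j_v)K_X\bigr).
\]
This bundle has degree $O(\Delta)$, because $j\leq\Delta$. The ratios of the coordinates of $\Omega$ are $t$-th powers. After its common zeros are removed, $\Omega$ is therefore the Frobenius pullback of a nowhere vanishing vector $\Omega_0$ of sections of a bundle of degree $O(\Delta/t)$ on $X^{(t)}$.

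At each of our points $Q$, the section $\ell_Q(D^{(j_i)}\omega)$ has order at least $\tau-j\geq\tau/2$. So the contraction of $\Omega$ with $\ell_Q$ has order at least $\tau/2$ there. The vector $\Omega$ itself vanishes to order at least $\tau/2$ at only $O(\Delta/\tau)\leq N^{\delta+o(1)}$ points. At all our other points, the contraction of $\Omega_0(Q^{(t)})$ with $\ell_Q$ is zero.

Each coordinate of this contraction has the form $\sum_i\kappa_i(Q)^u\eta_i(Q^{(t)})$, where each $\eta_i$ is zero or, up to sign, a coordinate of $\Omega_0$. Choose a coordinate for which the $\eta_i$ are not all zero. Lemma~\ref{lem:extract} applies with $B=O(\Delta/t)\leq N^{\delta+o(1)}$. It gives $s\geq cT$ and $sb=O(\Delta)$, which proves (a).
\end{proof}

\subsection{Descent to a Subfield}
A single relation need not be bounded. The next proof shows that, if it is not, a second relation either supplies a bounded one or forces the sumsets to be too large.

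\begin{proposition}
\label{prop:descent}
Fix $g\geq4$ and $\gamma>\gamma_g$. Let $U\subseteq X(\F_q)$ have $N$ points, with $q^\gamma\leq N\leq q^{3/5}$. Suppose that $m\to\infty$, $m=N^{o(1)}$, and $M_m(U)=O(q^{(g+1)/2})$. Then a subfield curve of index two or three contains $\widehat Q$ for all $Q$ in a large subset of $U$.
\end{proposition}

\begin{proof}
Pass to a subsequence on which $\log q/\log N$ tends to a limit $f$. Then $5/3\leq f<10g/(3g+7)$. Put
\[
 \delta=\max\Bigl\{0,\ \frac{f(g+1)-2g}{2(g-1)}\Bigr\}.
\]
Condition \eqref{eq:small} holds for $U$ and for each of its large subsets. The bounds on $f$ give
\begin{equation}
 5\delta<f,\qquad\delta<\frac{2g}{3g+7},\qquad1+\delta<f.
 \label{eq:delta}
\end{equation}
Since $\gamma>1/4$, Lemma~\ref{lem:subfield} finishes the proof if a large subset carries a bounded relation with shift strictly between $1$ and $q$. Assume that there is no such relation.

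Proposition~\ref{prop:relations}(a) gives a relation $\Gamma_1$ on a large subset $U_1$, of shift $s_1$ and type $(b_1,a_1)$. By \eqref{eq:delta}, $1<s_1<q$. Hence $b_1\to\infty$, and Lemma~\ref{lem:dimension}(a) gives $\dim\gen{\Gamma_1}\geq2g-1$. Apply Lemma~\ref{lem:interpolation} with $X_0=X^{(s_1)}$, over which $\Gamma_1$ has bounded degree. We obtain
\[
 M_m(U)\geq N^{g-o(1)}(N/b_1)^{g-1}.
\]
Comparison with \eqref{eq:small} gives $b_1\geq N^{1-\delta-o(1)}$. Consequently,
\begin{equation}
 N^{1-o(1)}\leq s_1\leq N^{2\delta+o(1)}.
 \label{eq:s1}
\end{equation}
This forces $\delta\geq1/2$, and then \eqref{eq:delta} forces $g\geq8$.

Apply Proposition~\ref{prop:relations}(b) to $U_1$, with $t=s_1^2$ and $y=s_1/2$. It gives a relation $\Gamma_2$ on a large subset $U_2\subseteq U_1$, of shift $s_2$ and type $(b_2,a_2)$. By \eqref{eq:s1} and \eqref{eq:delta},
\[
 2s_1\leq s_2\leq N^{5\delta+o(1)}<q.
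\]
Hence $b_2\to\infty$ as well.

The curve $\Gamma_i^{(1/s_i)}\subset X^{(1/s_i)}\times X$ has bounded degree over $X$. The fiber product of these two curves over $X$ contains the points
\[
 \bigl(Q,\ Q^{(1/s_1)},\ Q^{(1/s_2)}\bigr),\qquad Q\in U_2.
\]
It has boundedly many components, so one component $\Gamma$ contains a large subset of these points. The curve $\Gamma$ is separable. Its degree is bounded over $X$ and is at most $N^{\delta+o(1)}$ over the other two factors.

Two of the images of $\Gamma$ in pairs of factors are conjugates of $\Gamma_1$ and $\Gamma_2$. The third, conjugated by $s_2$, is a relation of shift $s_2/s_1$ on a large subset of $U$. Since $1<s_2/s_1<q$, this relation is also unbounded. Lemma~\ref{lem:dimension}(b) therefore gives $\dim\gen\Gamma\geq3g-6$, and Lemma~\ref{lem:interpolation} gives
\[
 M_m(U)\geq N^{g+(2g-6)(1-\delta)-o(1)}.
\]
By \eqref{eq:small}, $\delta\geq(2g-6)/(3g-7)$. For $g\geq5$, this lower bound exceeds $2g/(3g+7)$, contrary to \eqref{eq:delta}.
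\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:upper}}
Proposition~\ref{prop:descent} and \eqref{eq:weil} already give the exponents. To obtain the leading constant one, we show that the evaluation set cannot occupy two different subfield curves.

\begin{lemma}
\label{lem:two-curves}
Let $\Gamma_1\ne\Gamma_2$ be subfield curves of the same index $e$. Assume that $e=2$ and $g\geq4$, or that $e=3$ and $g\geq14$. Then
\[
 \dim\gen{\Gamma_1\cup\Gamma_2}>e(g+1)/2.
\]
\end{lemma}

\begin{proof}
Put $\nu=\dim\gen{\Gamma_1\cup\Gamma_2}$. If $e=2$, then $h(\Gamma_1\cup\Gamma_2)\geq2$. Lemma~\ref{lem:dimension}(a) gives $\nu\geq(3g-1)/2>g+1$.

Let $e=3$. It suffices to prove $\nu\geq(5g-2)/3$, since this exceeds $3(g+1)/2$ when $g\geq14$. Let $Z_i$ be the image of $\Gamma_i$ in $X_0\times X_1$, and let $Z$ be their reduced union. Then $\gen{\Gamma_1\cup\Gamma_2}$ maps onto $\gen Z$. If $h(Z)\geq3$, Lemma~\ref{lem:dimension}(a) gives the required bound.

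Assume $h(Z)\leq2$. A separable morphism between curves of the same genus $g\geq2$ is an isomorphism. So either both $Z_i$ are graphs of isomorphisms, or $Z_1=Z_2$ has degree two over each factor.

In the first case, stability under $\varphi$ shows that $Z_i$ determines $\Gamma_i$. Hence $Z_1\ne Z_2$. By cyclic symmetry, the images of $\Gamma_1$ and $\Gamma_2$ are distinct graphs of isomorphisms in each pair of factors. Identify the factors with $X$ by means of $\Gamma_1$. Then $\Gamma_1$ is the diagonal, and
\[
 \Gamma_2=\{(x,\alpha_1x,\alpha_2x):x\in X\},
\]
where $1,\alpha_1,\alpha_2$ are distinct automorphisms. They generate a finite group $H$ of order at least three. The subgroup of $J$ fixed by $H$ has dimension equal to the genus $g_H$ of $X/H$. Therefore $\nu=2g-g_H$. The Hurwitz formula gives $g_H\leq1+(g-1)/3$, as required.

In the second case, $\dim\gen Z\geq(3g-1)/2$. Take a component $W$ of the fiber product over $Z$ of the normalizations of $\Gamma_1$ and $\Gamma_2$. It parametrizes pairs
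\[
 (x_0,x_1,x_2)\in\Gamma_1,\qquad(x_0,x_1,\tilde x_2)\in\Gamma_2.
\]
Its image $W_2$ in $X_2\times X_2$ is separable and is not the diagonal $\Delta_2$. Let $B\subseteq J_2$ be the image of $\gen{W_2}$ under subtraction. Applying Lemma~\ref{lem:dimension}(a) to $W_2\cup\Delta_2$ gives
\[
 g+\dim B=\dim\gen{W_2\cup\Delta_2}\geq(3g-1)/2.
\]
Moreover, $\gen{\Gamma_1\cup\Gamma_2}$ contains $0\times0\times B$. Thus
\[
 \nu\geq\dim\gen Z+\dim B\geq2g-1\geq(5g-2)/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that one of the three assertions fails along a sequence with $\min\{q,k,n-k\}\to\infty$. Let $S$ be the evaluation set, and put
\[
 m=\bigl\lfloor\min\{k/2,\ (n-k)/2,\ \log q\}\bigr\rfloor.
\]
We first record a consequence of the preceding sections. Let $R\subseteq S$ have at least $q^\gamma$ points, for some fixed $\gamma>\gamma_g$. Choose two disjoint subsets of $R$ of size
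\[
 N=\bigl\lfloor\min\{|R|/4,\ q^{3/5}\}\bigr\rfloor.
\]
By Lemma~\ref{lem:sumset}, one of them has $M_m=O(q^{(g+1)/2})$. Proposition~\ref{prop:descent} then gives a subfield curve of index $e\in\{2,3\}$ that contains $N^{1-o(1)}$ points of $\widehat R$.

If (iii) fails, take $R=S$. We find that $q$ is a square or a cube, a contradiction.

If (i) fails, put $r=q^{1/2}$. If (ii) fails, put $r=q^{1/3}$. In either case $n>(1+\varepsilon)r$, and the exponent of $q$ in $r$ exceeds $\gamma_g$. So the consequence above applies to every $R\subseteq S$ with $|R|\geq\varepsilon r/2$. In case (i), the resulting index is two, because a curve of index three has too few points by \eqref{eq:weil}. In case (ii), the index is three, because $q$ is not a square. Thus $q=r^e$ in both cases, and the curve contains $r^{1-o(1)}$ points of $\widehat R$.

Taking $R=S$ gives a subfield curve $\Gamma_1$. By \eqref{eq:weil}, at least $\varepsilon r/2$ points $Q\in S$ have $\widehat Q\notin\Gamma_1$. Taking these points as $R$ gives a second subfield curve $\Gamma_2\ne\Gamma_1$ of the same index.

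Choose pairwise disjoint sets $U_1,V_1,U_2,V_2\subset S$, all of the same size $r^{1-o(1)}\leq n/8$, with $\widehat U_i\cup\widehat V_i\subset\Gamma_i$. Put $\nu=\dim\gen{\Gamma_1\cup\Gamma_2}$. Lemma~\ref{lem:interpolation} gives
\[
 M_m(U_1\cup U_2)\,M_m(V_1\cup V_2)\geq r^{2\nu-o(1)}.
\]
By Lemma~\ref{lem:sumset}, the left side is $O(r^{e(g+1)})$. This contradicts Lemma~\ref{lem:two-curves}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}
Let $X$ be defined over $\F_r$, and write $\sigma$ for conjugation by $r$. The following is Drinfeld's vanishing lemma \cite{Drinfeld,Mumford78}. We include a proof of the form that we need.

\begin{lemma}
\label{lem:drinfeld}
Let $P,Q\in X$ lie in different orbits of $\sigma$. If a divisor $L$ of degree $g-1$ satisfies $\sigma L\sim L+P-Q$, then $\ell(L)=0$.
\end{lemma}

\begin{proof}
Suppose that $\ell(L)>0$, and put $L^*=K_X-L$. By Riemann--Roch and conjugation, the divisors $L$, $\sigma L$, $L^*$, and $\sigma L^*$ all have the same value of $\ell$.

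If $\ell(L+P)=\ell(L)$, then
\[
 |L|+P=|L+P|=|\sigma L|+Q.
\]
The base divisor $B$ of $|L|$ therefore satisfies $B+P=\sigma B+Q$.

Otherwise, Riemann--Roch gives $\ell(L^*-P)=\ell(L^*)$. Since $\sigma L^*\sim L^*-P+Q$, we have
\[
 |L^*|=|L^*-P|+P,\qquad|\sigma L^*|=|L^*-P|+Q.
\]
The base divisor $B$ of $|L^*|$ then satisfies $B-P=\sigma B-Q$.

In either identity, sum the coefficients over the orbit of $P$. The contributions of $B$ and $\sigma B$ are equal, and $Q$ contributes nothing. This gives $1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The isogeny $\sigma-1$ of $J$ is surjective. So there is a class $L$ of degree $g-1$ with $\sigma L-L=[P-Q]$. Summing the first $e$ conjugates of this identity and using \eqref{eq:traces} gives $\sigma^eL=L$. Hence $L$ is defined over $\F_q$.

Fix $P_0\in X(\F_r)$. By weak approximation, the class $L+kP_0$ contains an $\F_q$-rational divisor $G$ whose support avoids $D$. Let $E$ be a sum of $k$ distinct points of $D$. Both $E$ and $P_0$ are fixed by $\sigma$, so $G-E$ satisfies the hypothesis of Lemma~\ref{lem:drinfeld}. Thus $\ell(G-E)=0$, and evaluation at $E$ is injective on $\mathcal L(G)$. Riemann--Roch gives $\ell(G)\geq k$, so this evaluation is bijective. Every set of $k$ coordinates is therefore an information set, which is the MDS property.
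\end{proof}

\subsection{Proof of Corollary~\ref{cor:law}}
It remains to supply curves of the prescribed genus.

\begin{lemma}
\label{lem:curves}
Fix $g\geq2$ and a prime $e$. For every sufficiently large prime power $r$, some curve of genus $g$ over $\F_r$ satisfies the hypothesis of Theorem~\ref{thm:construction}.
\end{lemma}

\begin{proof}
If $e>g$, take any curve of genus $g$ over $\F_r$. It has $(1+o(1))r^e$ points over $\F_{r^e}$, and each orbit contains at most $e$ of them. There are only $O(r^g)$ rational divisor classes of degree $e$. So two different orbits satisfy \eqref{eq:traces}.

If $e\leq g$, write
\[
 g=(e-1)(d-1)-t_1-t_2
\]
with integers $d\geq3$ and $0\leq t_i\leq(e-1)/2$. Cut two corners from the rectangle $[0,d]\times[0,e]$, one along the segment from $(2,0)$ to $(0,2t_1+1)$ and the other along the segment from $(d-2,e)$ to $(d,e-2t_2-1)$. The cuts remove $t_1$ and $t_2$ interior lattice points. The resulting polygon $\Pi$ has exactly $g$ interior lattice points. It has width at least $d-2\geq1$ at every height, so each row $0,\ldots,e$ contains a lattice point.

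Choose $F(x,y)$ uniformly among the polynomials over $\F_r$ supported in $\Pi$. Outside a proper algebraic set depending only on $\Pi$ and $p$, and of degree bounded in terms of $\Pi$, the polynomial $F$ has Newton polygon $\Pi$ and is nondegenerate. It then defines a geometrically irreducible curve whose genus is the number of interior lattice points; these facts hold in every characteristic \cite[Sec.~2]{CDV}. The exceptional event has probability $O(1/r)$. On the remaining curves, $x$ has degree $e$.

For each $x_0\in\F_r^\times$, the polynomial $F(x_0,y)$ is uniformly distributed among polynomials of degree at most $e$. It is irreducible of degree $e$ with probability $1/e+O(1/r)$. The expected number of such $x_0$ is therefore $r/e+O(1)$, and the exceptional polynomials contribute $O(1)$ to this expectation. So some nonexceptional $F$ has two such values. The corresponding fibers of $x$ are distinct, linearly equivalent orbits of size $e$.
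\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Lemma~\ref{lem:curves}, Theorem~\ref{thm:construction}, and the Weil bound give \eqref{eq:lower}. At a fixed rate, $k$ and $n-k$ tend to infinity with $n$. Theorem~\ref{thm:upper}(ii) and (i) then give the matching upper bounds for $e=3$ and $e=2$.
\end{proof}

\subsection{An Example}
\begin{example}
Let $r=5^j$ with $j$ odd, and let $X$ be the smooth projective model of
\[
 y^3=x^{23}-x.
\]
The right side is square-free in characteristic five, so $X$ has genus $22$. Since $r\equiv2\pmod3$, cubing permutes $\F_r$, and $|X(\F_r)|=r+1$. The point $P=(0,0)$ and the point $Q$ at infinity satisfy $(x)=3P-3Q$, which is \eqref{eq:traces} for $e=3$.

Over the nonsquare field of order $q=5^{3j}$, Theorem~\ref{thm:construction} gives MDS codes of length $q^{1/3}+1$ in every dimension. By Theorem~\ref{thm:upper}(ii), their length is asymptotically the largest possible in genus $22$ at any fixed rate. The Schur-square criterion of \cite[Sec.~IV-B]{HuMa} shows that they are not monomially equivalent to generalized Reed--Solomon codes when $\min\{k,n-k\}\geq67$.
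\end{example}

\section{Future Work}
\label{sec:future}
Corollary~\ref{cor:law} suggests that $n_{g,\rho}(p^f)$ has exponent $1/e$ in $q$, where $e$ is the least prime factor of $f$, and exponent zero over prime fields. We have proved this for $e=2$ and $e=3$ under the stated genus conditions. For $e\geq5$, a gap remains between $1/e$ and $\gamma_g$. Proposition~\ref{prop:relations} requires $\delta<1$, which restricts the present method to exponents above $(g+1)/(4g-2)>1/4$. The case $e=5$ therefore needs a further idea.

Theorem~\ref{thm:upper} does not cover genus two or three. For $4\leq g\leq21$, our argument does not reach the exponent $1/3$ over nonsquare cubes. We have no reason to think that $22$ is the true threshold.

Finally, we have determined only the leading term over cubes. It is not known whether the longest codes must come from trigonal curves and points of $X(\F_r)$, or whether other subfield curves can give a larger second-order term.

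\end{document}
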